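\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}

\title[Twists on the torus and the fillings of interacting insulators]{Twists on the Torus and the Fillings of Interacting Insulators under the 3-Dimensional Space Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19L50; 20H15; 55N91; 82B20}
\keywords{twist; equivariant $K$-theory; space group; Lieb--Schultz--Mattis theorem}

\begin{document}

\begin{abstract}
The twist that a nonsymmorphic space group induces on the Brillouin torus restricts the rank of a Bloch bundle, and hence the number of particles per unit cell in a band insulator. This paper proves that the restriction survives interactions, for all $230$ space groups. We consider invariant many-body states which can be deformed to a product state, conserving the charge but ignoring the space group. For fermions, the filling of such a state is the rank of a class in twisted equivariant $K$-theory. For bosons, and for fermions with a real structure, the possible fillings are exactly the integral combinations of the Wyckoff multiplicities. These numbers are also the Dixmier--Douady invariants of equivariant twists on the position torus. The results include the space groups for which the known argument with flat manifolds gives a weaker bound.
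\end{abstract}

\maketitle

\section{Introduction}

Crystalline band insulators are classified by twisted equivariant $K$-theory. Let $S$ be a space group with lattice $\Pi$ and point group $P$. The occupied states of an $S$-invariant band insulator form a $P$-equivariant vector bundle on the Brillouin torus $\hat\Pi$, twisted by a cocycle $\tau$ that comes from the extension $1\to\Pi\to S\to P\to1$ \cite{FM}. The simplest invariant of this bundle is its rank. It is the number of particles per primitive cell, and is called the \emph{filling}. A non-trivial twist forbids some ranks, which is why bands stick together in nonsymmorphic crystals. Gomi \cite{Go} determined all the twists for the $2$-dimensional space groups, sorted them by the Leray--Serre filtration of $H^3_P$, and pointed out that those not represented by group cocycles had no known physical role.

Band theory ignores interactions. A basic issue is therefore whether the restriction imposed by the twist is a property of matter or an artifact of this approximation. If only translations are taken into account, the filling must be an integer. This is the theorem of Lieb, Schultz and Mattis, extended to higher dimensions by Oshikawa and Hastings \cite{LSM,O,H,BBDF}. Parameswaran, Turner, Arovas and Vishwanath \cite{PTAV} argued that glides and screws force further divisibility. Watanabe, Po, Vishwanath and Zaletel \cite{WPVZ} improved this by a physical argument that places the system on flat manifolds, that is, by using the torsion-free subgroups of $S$. For most space groups their bound agrees with band theory. For a short list of groups, beginning with \textsf{Ibca} (No.~73), it is weaker \cite{WPVZ,WPZV}. It was left open whether interactions allow the missing fillings. This paper answers the question for systems without spin--orbit coupling.

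To state the results, let $S$ be a $3$-dimensional space group. We call an $S$-invariant state of definite charge a \emph{featureless insulator} if it is obtained from a product state by a short, charge-conserving quantum circuit, up to small errors (Definition~\ref{dfn:featureless}). The circuit need not respect any element of $S$. The definition includes interacting ground states with exponentially decaying correlations which become trivial insulators once the crystal symmetry is forgotten. We define two positive integers:
\begin{itemize}
\item $J(S)$ generates the image of $\operatorname{rank}\colon K^{\tau+0}_P(\hat\Pi)\to\Z$.
\item $I(S)$ is the greatest common divisor of the sizes of the $P$-orbits in the position torus $T^3=\R^3/\Pi$, where $P=S/\Pi$ acts affinely. These sizes are the Wyckoff multiplicities per primitive cell.
\end{itemize}

\begin{thm}\label{thm:fermion}
For every $3$-dimensional space group $S$, the filling of a featureless fermionic insulator lies in $J(S)\Z$. In other words, it is the rank of a class in $K_P^{\tau+0}(\hat\Pi)$.
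\end{thm}

Bosons are governed by twists of another kind. The group $H^3_P(T^3;\Z_{\det})$ classifies the ungraded twists of the Freed--Moore $K$-theory of the position torus, for the homomorphism $\det\colon P\to\{\pm1\}$. Forgetting the action sends such a twist to its Dixmier--Douady invariant in $H^3(T^3;\Z)=\Z$. The twists with non-zero invariant are those of general type in \cite{Go}. They do not occur in dimension $2$.

\begin{thm}\label{thm:boson}
For every $3$-dimensional space group $S$ and every real number $\nu$, the following are equivalent:
\begin{itemize}
\item[$(a)$] $\nu$ is the filling of a featureless bosonic insulator.
\item[$(b)$] $\nu$ is the filling of a real featureless fermionic insulator.
\item[$(c)$] $\nu\in I(S)\Z$.
\item[$(d)$] $\nu$ is the Dixmier--Douady invariant of a twist in $H^3_P(T^3;\Z_{\det})$.
\end{itemize}
\end{thm}

Charges of either sign are allowed here. The case $(a)$ includes quantum magnets with a conserved $S^z$. The case $(b)$ includes electrons with time-reversal and spin-rotation symmetry, with $\nu$ the filling per spin.

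\begin{cor}\label{cor:main}
\leavevmode
\begin{itemize}
\item[$(a)$] A featureless bosonic insulator of filling $1$ exists if and only if $S$ is symmorphic.
\item[$(b)$] For $S=\textsf{Ibca}$, the bound from torsion-free subgroups is only that the filling is even. The fillings of featureless bosonic insulators, and of real fermionic ones, form the group $4\Z$. Those of general fermionic ones form the group $2\Z$.
\end{itemize}
\end{cor}

The proofs move the charge onto the cells of an invariant triangulation. We first disentangle the tetrahedra. This is the dimensional reduction of Song, Huang, Fu and Hermele \cite{SHFH}, whose physical and homological forms are developed in \cite{ET,SXG}. It leaves a $2$-dimensional state on each face. To continue in the usual way, one would need a classification of such states, and none has been proved. The main point of this paper is that the classification can be avoided. We localize only the loop of charge rotations, by inserting a flux quantum along the boundary of each face. This pushes the charge to the edges and vertices, where it becomes a winding number. The flux insertion uses the dressed charges of \cite{H,BBDF}; the charge and statistics of its endpoints are studied in \cite{KS}. For bosons the winding numbers are integers. For fermions the endpoints trace out an oriented surface $\Sigma$, and signs of Kasteleyn type (cf.\ \cite{GK}) contribute $\chi(\Sigma)/2$. This number is the index of the Dolbeault operator, and so the rank of a twisted $K$-class.

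We also indicate what is not proved. Our hypothesis is the existence of a deformation to a product state, which asks for more than a unique gapped ground state. The space group acts linearly on fermions, so that the question of \cite{WPVZ} for spin--orbit coupled electrons remains open. In Theorem~\ref{thm:boson} we identify two sets of numbers, and do not attach a canonical twist to each state.

The paper is organized as follows. Section~\ref{sec:setting} sets up the quantum systems. Section~\ref{sec:groups} treats the group theory and the twists, and reduces the theorems to a proposition about finite group actions. This proposition is proved for bosons in Section~\ref{sec:boson}, and for fermions in Section~\ref{sec:fermion}. The corollary is proved at the end of Section~\ref{sec:fermion}.

\section{From quantum systems to fillings}\label{sec:setting}

\subsection{Setting}

A \emph{lattice system} with symmetry $S$ consists of the following data:
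\begin{itemize}
\item An $S$-invariant set $\Lambda\subset\R^3$ of sites, finite modulo $\Pi$.
\item For each $x\in\Lambda$, a finite-dimensional Hilbert space $\HH_x$ and a self-adjoint operator $Q_x$ with integer spectrum, called the charge. In the \emph{fermionic} case, $\HH_x$ is a Fock space whose number operator $\n_x$ commutes with $Q_x$. A typical choice is $Q_x=\n_x$.
\item An action of $S$ by $*$-isomorphisms $\operatorname{End}\HH_x\to\operatorname{End}\HH_{gx}$, carrying $Q_x$ to $Q_{gx}$ and $\n_x$ to $\n_{gx}$.
\end{itemize}
For a positive integer $L$, we place the system on $\R^3/L\Pi$ by taking the tensor product over $\Lambda/L\Pi$. We write $Q=\sum Q_x$ and $\n=\sum \n_x$. In the fermionic case the tensor product is graded by $(-1)^{\n}$, so that odd operators with disjoint supports anticommute. In the \emph{bosonic} case we put $\n=0$, and every operator is even.

\subsection{Featureless insulators}

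A \emph{circuit} is a product of layers, each of which is a product of unitary gates with disjoint supports. Its \emph{range} is the sum over the layers of the largest diameter of a gate. Conjugation by a circuit of range $r$ enlarges supports by at most $r$.

\begin{dfn}\label{dfn:featureless}
A \emph{featureless insulator of filling $\nu$} is a family of unit vectors $\psi_L$ on the tori $\R^3/L\Pi$, defined for all large $L$, such that:
\begin{itemize}
\item[(i)] The state defined by $\psi_L$ is $S$-invariant, and $Q\psi_L=\nu L^3\psi_L$.
\item[(ii)] $\|\psi_L-U_L\Omega_L\|=O(L^{-k})$ for every $k$. Here $\Omega_L$ is a product of joint eigenvectors of $Q_x$ and $\n_x$, and $U_L$ is a circuit whose gates commute with $Q$ and $\n$. The range of $U_L$ is $O(L^\kappa)$ for some $\kappa<1/4$.
\end{itemize}
It is \emph{real} if the spaces $\HH_x$ have complex conjugations, compatible with the action of $S$, for which $Q_x$, $\n_x$, $\Omega_L$ and the gates of $U_L$ are real.
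\end{dfn}

\begin{rem}\label{rem:gap}
The condition (ii) holds if $\psi_L$ is obtained from $\Omega_L$ by a finite-time evolution whose generator conserves $Q$ and $\n$ and has terms decaying faster than any power. Indeed, such an evolution is approximated to the required accuracy by a circuit made of evolutions under truncated generators \cite{HHKL,Tr}. By quasi-adiabatic continuation \cite{BMNS,NSY}, this applies to the ground state of any short-range Hamiltonian that is joined to an on-site one by a smooth path of short-range Hamiltonians which conserve $Q$ and $\n$ and have a unique ground state with a uniform gap. A path of real Hamiltonians gives real gates.
\end{rem}

\subsection{Band insulators and twisted $K$-theory}

For a space group $S$, let $\T(S)\subset\R$ be the image of $K_0(C^*S)$ under the canonical trace. The Bloch transformation identifies $K_0(C^*S)$ with $K_P^{\tau+0}(\hat\Pi)$, and the rank is $|P|$ times the trace \cite{FM,GKT}. Let $m(S)$ be the least common multiple of the orders of the finite subgroups of $S$. The maximal finite subgroups are stabilizers of points, so that
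\[
I(S)\Z=|P|\cdot\tfrac1{m(S)}\Z,\qquad J(S)\Z=|P|\cdot\T(S).
\]
The averaging projection of a finite subgroup $H$ has trace $1/|H|$. Hence $\frac1{m(S)}\Z\subset\T(S)$. For a subgroup $S_1\subset S$ of finite index, induction preserves the trace and restriction multiplies it by the index. Thus $\T(S_1)\subset\T(S)$ and $[S:S_1]\,\T(S)\subset\T(S_1)$.

\begin{rem}\label{rem:band}
A twisted bundle with vanishing first Chern class gives a featureless insulator whose filling is its rank. To see this, represent the bundle by a smooth projection $p(k)$ in a matrix algebra over $C^*S$, and take the Slater determinant of its range. As $\dim\hat\Pi=3$, the underlying bundle is trivial. After adding empty orbitals, $p$ is therefore joined to a constant diagonal projection by a smooth path $p_t$. The quadratic generator associated with $i[\dot p_t,p_t]$ is of the kind in Remark~\ref{rem:gap}.
\end{rem}

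\section{Space groups and twists}\label{sec:groups}

\subsection{Removing the reflections}

By a reflection we mean an isometry other than the identity with a $2$-dimensional fixed set. For a prime $\ell$, let $S_\ell\subset S$ be the preimage of a Sylow $\ell$-subgroup of $P$.

\begin{lem}\label{lem:mirror}
There is a subgroup $S'\subset S_\ell$ of index $1$ or $2$ which contains no reflection and such that $[S_\ell:S']\,m(S')$ divides $m(S)$.
\end{lem}

\begin{proof}
Since $m(S_\ell)$ divides $m(S)$, we may assume that $S=S_\ell$, that $\ell=2$, and that $S$ contains a reflection. Then $m=m(S)$ is the largest order of a finite subgroup. It suffices to find a homomorphism $S\to\{\pm1\}$ which is non-trivial on every reflection and on every subgroup of order $m$. Its kernel is then the desired $S'$.

Let $W\subset S$ be generated by the reflections, $C$ a chamber of $W$, and $S_C$ the stabilizer of $C$. Then $S=W\rtimes S_C$ \cite[Chapter~V, \S3]{B}. Any character $\chi\colon S_C\to\{\pm1\}$ extends to $S$ by the determinant on $W$. A subgroup of order $m$ is the stabilizer of a point, so that it either contains a reflection or is conjugate into $S_C$. We thus need $\chi$ to be non-trivial on each subgroup $H\subset S_C$ of order $m$, and we may assume that such an $H$ exists.

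Let $V_1$ be the span of the normals of the mirrors, and $V_2$ its orthogonal complement. Then $C=C_1\times V_2$ with $C_1\subset V_1$ a bounded convex polytope. The group $S_C$ acts on $C_1$ through a finite $2$-group $\bar S$.

If $\dim V_1=3$, then $S_C$ is finite and $H=S_C$. Any non-trivial character will do.

If $\dim V_1=1$, let $\chi$ be the action on the two ends of $C_1$. If $\chi$ were trivial on $H$, then $H$ would fix a point of a mirror, whose stabilizer would have order at least $2m$.

If $\dim V_1=2$, then two mirrors meet, so $m\ge4$. Also $|\bar S|\le8$. Each $H$ injects into $\bar S$, because an element of the kernel would be a reflection with normal $V_2$. If $|\bar S|=m$, we take any non-trivial character of $\bar S$. Otherwise $m=4$ and $\bar S$ is dihedral of order $8$. The group $S_C$ acts properly on the line $V_2$, and so has at most two conjugacy classes of maximal finite subgroups. Hence one of the three subgroups of index $2$ in $\bar S$ is not the image of any $H$. We take it as the kernel of $\chi$.
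\end{proof}

From now on, $X=\R^3/2\Pi$. The finite group $S/2\Pi$ acts faithfully on $X$. We fix an invariant triangulation of $X$ by affine simplices, such that the stabilizer of each simplex fixes it pointwise. Tetrahedra, faces, edges and vertices are denoted by $c$, $f$, $e$ and $v$. The action on the tetrahedra is free, and the stabilizer of a face is trivial or generated by a reflection.

For a prime $\ell$ and $S'$ as in Lemma~\ref{lem:mirror}, we put
\[
G=S_\ell/2\Pi,\qquad G'=S'/2\Pi,
\]
and let $D$ be the greatest common divisor of the sizes of the $G'$-orbits in $X$. The group $G'$ acts freely on the faces. We have
\begin{equation}\label{eq:D}
|G|=\frac{8|P|}{[S:S_\ell]},\qquad D=\frac{|G'|}{m(S')}\in\frac{|G|}{m(S)}\Z .
\end{equation}

\subsection{Twists of general type}

\begin{prop}\label{prop:twist}
The image of $H^3_P(T^3;\Z_{\det})\to H^3(T^3;\Z)=\Z$ is $I(S)\Z$.
\end{prop}

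\begin{proof}
By Poincar\'e duality, an invariant $0$-chain on $T^3$ defines an equivariant class, whose image is the sum of the coefficients. Hence the image contains $I(S)\Z$.

Conversely, take a class with image $\nu$ and pull it back to $H^3_{G'}(X;\Z_{\det})$, where its image is $8\nu$. This group is the third hypercohomology of $G'$ with coefficients in the chain complex $C_{3-*}(X)$. The $k$-simplices contribute a subquotient of $\bigoplus_\Delta H^k_{\rm group}(G'_\Delta;\Z)$, where $\Delta$ runs over their orbits and $G'_\Delta$ is the stabilizer. This vanishes for $k=1$ since the stabilizers are finite, and for $k=2,3$ since they are trivial. Therefore the class comes from an invariant $0$-chain, and $8\nu\in D\Z$. By \eqref{eq:D}, we get $[S:S_\ell]\,\nu\in I(S)\Z$. As $\ell$ varies, these indices have no common factor.
\end{proof}

\subsection{Surfaces and $K$-classes}

By a \emph{$G$-surface} we mean a closed oriented surface $\Sigma$, possibly empty or disconnected, with an orientation-preserving action of $G$ and an equivariant map to $X$.

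\begin{lem}\label{lem:index}
If $\Sigma$ is a $G$-surface, then $\chi(\Sigma)/(2|G|)\in\T(S)$.
\end{lem}

\begin{proof}
Choose an invariant complex structure on $\Sigma$, and pull $\Sigma$ back along $\R^3\to X$. The group $S_\ell$ acts properly and cocompactly on the result, so that the Dolbeault operator has an index in $K_0(C^*S_\ell)$ \cite{BCH}. By the $L^2$-index theorem \cite{A}, the restriction of this class to $2\Pi$ has trace equal to the index $\chi(\Sigma)/2$ of the Dolbeault operator of $\Sigma$. Hence the class itself has trace $\chi(\Sigma)/(2|G|)$.
\end{proof}

\subsection{Reduction to a finite group action}

We use the expanding endomorphisms of Epstein and Shub \cite{ES}. Choose the origin so that the translation parts of all elements of $S$ lie in $\frac1{|P|}\Pi$. If $N\equiv1\pmod{|P|}$, then $(a,p)\mapsto(Na,p)$ is an endomorphism of $S$. Shrinking the torus $\R^3/2N\Pi$ by the factor $N$, we can therefore regard $\psi=\psi_{2N}$ as a $G$-invariant state on the fixed torus $X$. It has $O(N^3)$ sites and total charge $q=8N^3\nu$.

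\begin{prop}\label{prop:core}
For all large $N\equiv1\pmod{|P|}$, the following hold:
\begin{itemize}
\item[$(a)$] In the bosonic case, $q\equiv0\pmod D$.
\item[$(b)$] In the fermionic case, $q\equiv\chi(\Sigma)/2\pmod D$ for some $G$-surface $\Sigma$.
\item[$(c)$] In the real fermionic case, $q\equiv0\pmod D$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:fermion} and \ref{thm:boson}]
We have $q/|G|=N^3[S:S_\ell]\,\nu/|P|$. By \eqref{eq:D} and Lemma~\ref{lem:index}, this number lies in $\frac1{m(S)}\Z$ in the cases $(a)$ and $(c)$, and in $\T(S)$ in the case $(b)$. As $N$ and $\ell$ vary, the integers $N^3[S:S_\ell]$ have no common factor. Hence $\nu\in I(S)\Z$ or $\nu\in J(S)\Z$, respectively.

Conversely, each $\nu\in I(S)\Z$ is the filling of a real invariant product state: we place suitable integer charges on finitely many orbits of sites. Proposition~\ref{prop:twist} completes the proof.
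\end{proof}

\section{The proof of Proposition \ref{prop:core} for bosons}\label{sec:boson}

Sections \ref{subsec:general}--\ref{subsec:edges} apply to fermions as well.

\subsection{Some generality}\label{subsec:general}

Everything below depends on $N$. We use the following conventions:
\begin{itemize}
\item $a\approx b$ means that $\|a-b\|=O(N^{-k})$ for every $k$, uniformly in all other parameters. This relation is preserved by sums over sites and by multiplication by operators of polynomially bounded norm. For unit vectors, $\xi\sim\xi'$ means $\xi\approx\lambda\xi'$ for a phase $\lambda$.
\item An operator is supported \emph{near} a closed set $Y\subset X$ if it is supported in a neighbourhood of $Y$ whose radius tends to $0$ as $N\to\infty$.
\item A \emph{path} is a continuous family of even unitaries $a(\theta)$, $0\le\theta\le2\pi$, with $a(0)=1$.
\item The action of $g\in G$ on operators is written $a\mapsto g(a)$. We implement it by the unitary $\hat g$ with $\hat g\psi=\psi$. This is a linear representation of $G$.
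\end{itemize}
We have $\psi\approx U\Omega$, where $U$ has range $r=O(N^\kappa)$ before shrinking. Thus conjugation by $U$ preserves the property of being supported near $Y$.

Suppose that $a_i$ and $b_i$ are homogeneous unitaries supported near $Y_i$, where $Y_1,\dots,Y_k$ are pairwise disjoint. Then
\begin{equation}\label{eq:rule}
\begin{split}
a_i\psi\approx b_i\psi\ \text{ for all $i$}\quad&\Longrightarrow\quad\textstyle\prod a_i\psi\approx\prod b_i\psi,\\
\textstyle\prod a_i\psi\sim\prod b_i\psi\quad&\Longrightarrow\quad a_i\psi\sim b_i\psi\ \text{ for all $i$}.
\end{split}
\end{equation}
The first implication follows by commuting the factors. For the second, conjugate by $U$. In the product state $\Omega$, the overlap of the two products is, up to sign, the product of the overlaps.

\begin{lem}\label{lem:refine}
Let $Y_1,\dots,Y_k$ be pairwise disjoint closed sets, and likewise $Z_1,\dots,Z_l$. Let $a_i$ and $b_j$ be even unitaries supported near $Y_i$ and $Z_j$, such that $\prod a_i\psi\sim\prod b_j\psi$.
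\begin{itemize}
\item[$(a)$] There are homogeneous unitaries $u_{ij}$ supported near $Y_i\cap Z_j$, equal to $1$ if this set is empty, such that
\[
\textstyle a_i\psi\sim\prod_ju_{ij}\psi,\qquad b_j\psi\sim\prod_iu_{ij}\psi .
\]
\item[$(b)$] If $a_i$ and $b_j$ are paths and the hypothesis holds for all $\theta$, then the $u_{ij}$ can be chosen to be paths.
\item[$(c)$] If $a_i$ and $b_j$ commute with $\n$, then $u_{ij}\psi$ is $\approx$ an eigenvector of $\n$. Let its eigenvalue exceed that of $\Omega$ by $k_{ij}$. Then $u_{ij}$ has the parity of $k_{ij}$, and $\sum_ik_{ij}=\sum_jk_{ij}=0$. In the situation of $(b)$, all $k_{ij}$ vanish.
\end{itemize}
\end{lem}

\begin{proof}
Conjugating by $U$, we may assume $\psi=\Omega$. Let $Y_i'$ be the set of sites supporting $a_i$, and $Y'_0$ the set of the remaining sites. Define $Z_j'$ similarly. Let $\rho_{ij}$ be the density matrix of $\prod b_j\Omega$ on $Y_i'\cap Z_j'$.

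The state $\prod b_j\Omega$ is a product over the sets $Z_j'$, so its density matrix on $Y_i'$ is $\bigotimes_j\rho_{ij}$. This is $\approx$ the density matrix of $a_i\Omega$ on $Y_i'$, which is pure (read $a_0=1$). The largest eigenvalue of a tensor product is the product of the largest eigenvalues. Hence each $\rho_{ij}$ is $\approx$ the rank one projection $p_{ij}$ onto its top eigenvector. It follows that both states are $\approx\bigotimes_{i,j}p_{ij}$. If $i=0$ or $j=0$, then $p_{ij}$ is $\approx$ the projection defined by $\Omega$.

Since $\rho_{ij}$ is even, the range of $p_{ij}$ is homogeneous. For $i,j\ge1$, let $u_{ij}$ be a homogeneous unitary on $Y_i'\cap Z_j'$ which takes $\Omega$ to this range. Restricting to $Y_i'$ and to $Z_j'$ gives $(a)$. In $(b)$, the projection $p_{ij}$ is continuous in $\theta$ and starts at $\Omega$, so that it lifts to a path of even unitaries. In $(c)$, the operators $\rho_{ij}$ and $p_{ij}$ commute with $\n$. The integers $k_{ij}$ add up under products, and are continuous in $\theta$.
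\end{proof}

We also need the Lieb--Robinson bound \cite{NSY}. Let a path $a$ be generated by $\sum_xh_x(\theta)$, where the $h_x$ are even, uniformly bounded, and supported within $O(r)$ of $x$. If $b$ is even and $b'$ is supported at distance $R$ from it before shrinking, then
\[
\|[a^{-1}ba,b']\|\le C N^3\,\|b\|\,\|b'\|\sum_{j\ge R/(Cr)}\frac{(Cr^3)^j}{j!}
\]
for a constant $C$. We take $R=N^{\kappa'}$ with $4\kappa<\kappa'<1$. It follows that, if $b$ has polynomially bounded norm and is supported near $Y$, then $a^{-1}ba$ is $\approx$ its normalized partial trace onto a neighbourhood of $Y$ whose radius tends to $0$.

\subsection{The tetrahedra}

Let $c^\circ$ be the set of sites in the tetrahedron $c$ at distance more than $2r$ from $\partial c$, measured before shrinking. Mark the gates of $U$, layer by layer, that meet $c^\circ$ or an earlier marked gate. This gives $U=U_cU'$, where $U_c$ consists of the marked gates and is supported inside $c$, and $U'$ acts trivially on $c^\circ$. Hence $U_c^{-1}\psi$ is $\approx$ an eigenvector of $Q_x$ for each $x\in c^\circ$.

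We do this for one tetrahedron in each $G$-orbit, and put $U_{gc}=g(U_c)$. We then replace $\psi$ by $\prod_cU_c^{-1}\psi$ and $U$ by $\prod_cU_c^{-1}U$. The new state is invariant and has the same charge. The range at most doubles, and reality is preserved. We have gained that
\begin{equation}\label{eq:cores}
Q_x\psi\approx q_x\psi,\qquad q_x\in\Z,\qquad q_{gx}=q_x
\end{equation}
for all $x\in\bigcup c^\circ$. The sum $q_0$ of these $q_x$ is divisible by $D$. Let $\Lambda'$ be the set of the remaining sites. They lie within $O(r)$ of the $2$-skeleton.

\subsection{The faces}

We choose $\varepsilon_0>0$ small compared with the triangulation, and then $\varepsilon_1>0$ small compared with $\varepsilon_0$. Both are independent of $N$. We introduce the following sets:
\begin{itemize}
\item $Z_v$ is the closed ball of radius $2\varepsilon_0$ about $v$.
\item $Y_e$ is the closed $\varepsilon_1$-neighbourhood of the part of $e$ at distance at least $\varepsilon_0$ from its ends.
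\item $f^\circ$ is the triangle of the points of $f$ at distance at least $\varepsilon_1$ from $\partial f$.
\end{itemize}
The $Z_v$ are pairwise disjoint, and so are the $Y_e$, and so are the $f^\circ$. Together they cover the $2$-skeleton, and $Y_e$ meets $Z_v$ only if $v\in e$. The spheres $\partial Z_v$ cut the circle $\Gamma_f=\partial f^\circ$ into three closed arcs $\Gamma_{fv}\subset Z_v$ and three closed arcs $\Gamma_{fe}\subset Y_e$.

Let $\Lambda_f\subset\Lambda'$ consist of the sites close to $f$ whose orthogonal projections lie in $f^\circ$. The other sites of $\Lambda'$ are divided equivariantly into sets $\Lambda_v\subset Z_v$ and sets $\Lambda_e$ near $Y_e$. We write $Q_f$, $Q_v$ and $Q_e$ for the charges in these sets.

\begin{dfn}
Let $H\subset G$ be a subgroup. An \emph{$H$-factorization} is an $H$-equivariant family of paths $A_{fe}$ and $B_{fv}$, supported near $\Gamma_{fe}$ and $\Gamma_{fv}$, such that for all $f$ and $\theta$
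\begin{equation}\label{eq:fact}
e^{i\theta Q_f}\psi\approx\prod_{e\subset f}A_{fe}(\theta)\prod_{v\in f}B_{fv}(\theta)\,\psi .
\end{equation}
\end{dfn}

\begin{lem}\label{lem:faces}
There is a $G$-factorization whose members commute with $\n$.
\end{lem}

\begin{proof}
Let $p_y$ be the projection onto the factor of $\Omega$ at the site $y$, and put $h_y=U(1-p_y)U^{-1}$. Then $h_y\psi\approx0$, and $h_y$ is supported within $O(r)$ of $y$. Let $T$ be the set of sites $y$ for which the support of $h_y$ meets both $\Lambda_f$ and $\Lambda'\setminus\Lambda_f$. It lies within $O(r)$ of $\Gamma_f$.

We claim that $h_yQ_f\psi\approx0$ for $y\notin T$. If the support of $h_y$ misses $\Lambda_f$, then $h_y$ commutes with $Q_f$. Otherwise it commutes with the charge $Q'$ in $\Lambda'\setminus\Lambda_f$, and $Q_f\psi\approx(q-q_0-Q')\psi$ by \eqref{eq:cores}. This proves the claim.

Consequently $U^{-1}Q_fU\Omega$ is $\approx$ fixed by $\prod_{y\notin T}p_y$. Let $\mathbb E$ be the partial expectation in the state $\Omega$ over the sites outside $T$, and put
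\[
K_f=\sum_{x\in\Lambda_f}\kappa_x,\qquad \kappa_x=U\,\mathbb E(U^{-1}Q_xU)\,U^{-1}.
\]
Then $K_f\psi\approx Q_f\psi$. Each $\kappa_x$ is self-adjoint, commutes with $\n$, has norm at most $\|Q_x\|$, and is supported within $O(r)$ of $x$. It is a scalar unless $x$ is within $O(r)$ of $\Gamma_f$. These properties survive averaging over the stabilizer of $f$ and translation by $G$. We may therefore assume that the whole family is $G$-equivariant.

Now consider the path
\[
\delta_f(\theta)=e^{i\theta Q_f}e^{-i\theta(Q_f-K_f)}.
\]
It satisfies $\delta_f(\theta)\psi\approx e^{i\theta Q_f}\psi$. Its generator is $e^{i\theta Q_f}K_fe^{-i\theta Q_f}$, and the conjugation changes neither the supports nor the norms of the terms $\kappa_x$.

We assign each non-scalar term to the nearest of the six arcs, with ties going to the arcs $\Gamma_{fv}$, and share the scalar terms equally among the latter. This gives $K_f=\sum_eK_{fe}+\sum_vK_{fv}$. Put
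\begin{equation}\label{eq:A}
A_{fe}(\theta)=e^{i\theta Q_f}e^{-i\theta(Q_f-K_{fe})},\qquad A=\prod_eA_{fe}.
\end{equation}
The path $A_{fe}$ is generated by $e^{i\theta Q_f}K_{fe}e^{-i\theta Q_f}$, and so is supported near $\Gamma_{fe}$. The path $A^{-1}\delta_f$ is generated by the sum over $v$ of
\[
A^{-1}e^{i\theta Q_f}K_{fv}e^{-i\theta Q_f}A .
\]
By the Lieb--Robinson bound, this operator is $\approx$ its partial trace onto a small neighbourhood of $\Gamma_{fv}$. Let $B_{fv}$ be the path generated by that partial trace. Then $\delta_f\approx A\prod_vB_{fv}$. The construction is equivariant and conserves $\n$.
\end{proof}

At $\theta=2\pi$, the relation \eqref{eq:fact} reads $\prod_eA_{fe}(2\pi)^{-1}\psi\approx\prod_vB_{fv}(2\pi)\psi$. We apply Lemma~\ref{lem:refine}$(a)$ to the factorization just constructed. For each flag $v\in e\subset f$, it gives a homogeneous unitary $t_{fev}$ supported near the point $\Gamma_{fe}\cap\Gamma_{fv}$, such that
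\begin{equation}\label{eq:t}
A_{fe}(2\pi)^{-1}\psi\sim\prod_{v\in e}t_{fev}\,\psi,\qquad B_{fv}(2\pi)\psi\sim\prod_{e\colon v\in e\subset f}t_{fev}\,\psi .
\end{equation}
By \eqref{eq:rule}, we have $g(t_{fev})\psi\sim t_{gf,ge,gv}\psi$ for all $g\in G$.

A $G'$-factorization can be changed in two ways. As $G'$ acts freely on the faces, it suffices to make each change on one face in each orbit.
\begin{itemize}
\item[(M1)] Given paths $z_{fev}$ supported near $\Gamma_{fe}\cap\Gamma_{fv}$, replace $A_{fe}$ by $A_{fe}\prod_vz_{fev}$ and $B_{fv}$ by $\big(\prod_ez_{fev}\big)^{-1}B_{fv}$.
\item[(M2)] Multiply the six paths of a face by scalar paths whose product is $1$.
\end{itemize}

\subsection{The edges and the vertices}\label{subsec:edges}

Given an $H$-factorization, we put $\Theta=\prod_ve^{i\theta Q_v}$ and
\[
E_e=e^{i\theta Q_e}\,\Theta\Big(\prod_{f\supset e}A_{fe}\Big)\Theta^{-1},\qquad F_v=e^{i\theta Q_v}\prod_{f\ni v}B_{fv}.
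\]
Factors belonging to different faces commute. These paths are $H$-equivariant, and are supported near $Y_e$ and $Z_v$. At $\theta=2\pi$ they reduce to $\prod_fA_{fe}(2\pi)$ and $\prod_fB_{fv}(2\pi)$. From \eqref{eq:rule}, \eqref{eq:cores} and \eqref{eq:fact} we get
\begin{equation}\label{eq:total}
\prod_eE_e\prod_vF_v\,\psi\approx e^{i\theta(q-q_0)}\psi .
\end{equation}
For a continuous function $\lambda\colon[0,2\pi]\to\mathbb C\setminus\{0\}$, let $2\pi w(\lambda)$ be the total change of its argument.

\begin{lem}\label{lem:edges}
There are paths $u_{ev}$ supported near $Y_e\cap Z_v$, and continuous functions $\lambda_e$ and $\lambda_v$ equal to $1$ at $\theta=0$, such that
\begin{equation}\label{eq:u}
E_e^{-1}\psi\approx\bar\lambda_e\prod_{v\in e}u_{ev}\,\psi,\qquad F_v\psi\approx\lambda_v\prod_{e\ni v}u_{ev}\,\psi,\qquad h(u_{ev})\psi\approx u_{he,hv}\psi
\end{equation}
for all $\theta$ and $h\in H$. For any such choice, $\lambda_{he}\approx\lambda_e$, $\lambda_{hv}\approx\lambda_v$, and
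\begin{equation}\label{eq:winding}
q-q_0\approx\sum_ew(\lambda_e)+\sum_vw(\lambda_v).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:total}, Lemma~\ref{lem:refine}$(b)$ applies to the paths $E_e^{-1}$ and $F_v$. It gives paths $u_{ev}$, and we define $\lambda_e$ and $\lambda_v$ as the overlaps in the first two relations of \eqref{eq:u}. By \eqref{eq:rule}, we have $h(u_{ev})\psi\sim u_{he,hv}\psi$. We may thus keep one $u_{ev}$ in each $H$-orbit of pairs, and replace the others by translates of it.

If $h$ fixes $e$, then $\hat hu_{ev}\psi\approx\mu u_{ev}\psi$ for a continuous function $\mu$. It satisfies $\mu^{|H|}\approx1$ and $\mu(0)=1$, so that $\mu\approx1$. This gives the third relation, and with it the invariance of the functions $\lambda_e$ and $\lambda_v$.

Finally, we substitute \eqref{eq:u} in $\langle\prod E_e^{-1}\psi,\prod F_v\psi\rangle$ and use \eqref{eq:total}. We obtain $e^{i\theta(q-q_0)}\approx\prod\lambda_e\prod\lambda_v$ uniformly in $\theta$, which implies \eqref{eq:winding}.
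\end{proof}

We are free to multiply the $u_{ev}$ by an invariant family of scalar paths.

\subsection{The proof of Proposition \ref{prop:core}$(a)$}

In the bosonic case, each $t_{fev}$ is even, and is therefore the endpoint of a path $z_{fev}$ with the same support. After (M1), the relations \eqref{eq:t} become
\[
A_{fe}(2\pi)^{-1}\psi\approx\alpha_e\psi,\qquad B_{fv}(2\pi)\psi\approx\beta_v\psi
\]
for some phases $\alpha_e$ and $\beta_v$. By \eqref{eq:fact} we have $\prod_e\alpha_e\approx\prod_v\beta_v$, so that (M2) makes all six phases $\approx1$.

We apply Lemma~\ref{lem:edges} to this $G'$-factorization. At $\theta=2\pi$ we have $E_e\psi\approx\psi$ and $F_v\psi\approx\psi$. Hence $u_{ev}(2\pi)\psi\sim\psi$ by \eqref{eq:rule}, and we normalize $u_{ev}$ so that $u_{ev}(2\pi)\psi\approx\psi$. Then $\lambda_e(2\pi)\approx1$ and $\lambda_v(2\pi)\approx1$. For large $N$, the numbers $w(\lambda_e)$ and $w(\lambda_v)$ are thus close to integers which are constant on $G'$-orbits. The size of each orbit is a multiple of $D$. Therefore \eqref{eq:winding} gives $q\equiv q_0\equiv0\pmod D$. \qed

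\section{The fermionic case}\label{sec:fermion}

For fermions, the operators $t_{fev}$ may be odd, and then they are not endpoints of paths. We first organize their parities into a surface, and then compute the resulting signs.

\subsection{The Hall cycle}

We start from the $G$-factorization in Lemma~\ref{lem:faces}. Let $k_{fev}$ be the number of fermions created by $t_{fev}$, as in Lemma~\ref{lem:refine}$(c)$. It changes sign when either $e$ or $v$ is changed within $f$. Orient all the simplices. In terms of incidence numbers, we then have
\[
k_{fev}=[f:e]\,[e:v]\,\sigma_f
\]
for an integer $\sigma_f$, which is physically the Hall conductance of the face. Since $k_{fev}$ is $G$-invariant, so is the chain $\sigma=\sum_f\sigma_ff$.

\begin{lem}\label{lem:cycle}
The chain $\sigma$ is a cycle. Moreover, $\sigma=\sigma'+[M]$, where $M$ is a $G$-invariant disjoint union of oriented mirror tori, and $\sigma'$ is even on every face fixed by a reflection.
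\end{lem}

Here a mirror torus is a $2$-dimensional component of the fixed set of a reflection, and the disjoint union is taken abstractly.

\begin{proof}
Apply Lemma~\ref{lem:edges} with $H=G$. By \eqref{eq:rule} and \eqref{eq:t},
\begin{equation}\label{eq:ut}
u_{ev}(2\pi)\psi\sim\prod_{f\supset e}t_{fev}\,\psi .
\end{equation}
The left side has the same fermion number as $\Omega$, by Lemma~\ref{lem:refine}$(c)$. Hence $\sum_fk_{fev}=0$, which means $\partial\sigma=0$.

Let $M_0$ be a mirror torus of a reflection $s$. For $f\subset M_0$, we have $\hat st_{fev}\psi\approx\zeta_ft_{fev}\psi$ with $\zeta_f=\pm1$. This sign does not depend on $e$ and $v$, because the vectors in \eqref{eq:t} are $\hat s$-invariant.

Take an edge $e\subset M_0$, and let $f$ and $f'$ be the two faces of $M_0$ that contain it. The other faces around $e$ are exchanged by $s$ in pairs. Let $k$ be the sum of the numbers $k_{f''ev}$ over one face $f''$ from each pair. Then $k_{fev}+k_{f'ev}+2k=0$. For each pair, we may take the two operators in \eqref{eq:ut} to be exchanged by $s$, and this exchange produces the sign $(-1)^{k_{f''ev}}$. The left side of \eqref{eq:ut} is $\hat s$-invariant by \eqref{eq:u}, so that $\zeta_f\zeta_{f'}=(-1)^k$. Together these give
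\[
(k_{fev}+1-\zeta_f)+(k_{f'ev}+1-\zeta_{f'})\equiv0\pmod4 .
\]
Thus $\sum_{f\subset M_0}(\sigma_f+1-\zeta_f)f$ is a cycle modulo $4$, and so is a multiple of the fundamental class of $M_0$. If this multiple is even, then $\sigma$ is even on $M_0$. If it is odd, then $\sigma$ is odd on $M_0$, and there is a unique orientation of $M_0$ for which the multiple is $1$ modulo $4$. Let $M$ consist of the tori of the second kind, with these orientations. The rule is $G$-invariant.
\end{proof}

We now build a $G$-surface. Over each face $f$ we take $|\sigma'_f|$ triangles, oriented according to the sign of $\sigma'_f$. Since $\sigma'$ is even on the faces with non-trivial stabilizer, we can let $G$ act freely on these triangles, preserving their orientations. The triangles around an edge $e$ fall into two classes, according to the orientation that they induce on $e$. The two classes are free sets over the stabilizer of $e$, and they have the same size because $\partial\sigma'=0$. We glue them in pairs by an equivariant bijection. The result is a closed oriented surface. Adding $M$ to it, we get a triangulated $G$-surface $\Sigma$ with the following property:
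\begin{equation}\label{eq:parity}
\text{the number of triangles of $\Sigma$ over $f$ has the parity of $t_{fev}$.}
\end{equation}

\subsection{The proof of Proposition \ref{prop:core}$(b)$}

From now on we use only the group $G'$. Each triangle of $\Sigma$ has six flags. Let $r_0$, $r_1$ and $r_2$ be the involutions of the set of all flags which change the vertex, the edge and the triangle, respectively. The orientation colours the flags black and white. Each $r_i$ reverses the colours, and $G'$ preserves them.

For each flag $a$ of $\Sigma$ lying over $v\in e\subset f$, we add an empty fermion mode at the point $\Gamma_{fe}\cap\Gamma_{fv}$. These modes carry no charge $Q$, and are permuted by $G'$. The estimates in Lemmas~\ref{lem:refine} and~\ref{lem:edges} do not depend on their number. Let $\gamma_a$ be the sum of the creation and annihilation operators of the mode. For an $r_i$-invariant set $\mathcal F$ of flags, put
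\[
M_i(\mathcal F)=\prod_{a\in\mathcal F\text{ black}}\gamma_a\gamma_{r_ia}.
\]
The factors commute with each other. If $\mathcal F$ is an orbit of $\langle r_i,r_j\rangle$ with $2k$ elements, then the two products differ by a $k$-cycle of the white flags, so that
\begin{equation}\label{eq:sign}
M_i(\mathcal F)=(-1)^{k-1}M_j(\mathcal F).
\end{equation}
Here $k=3$ for a triangle, $k=2$ for an edge, and $k$ is the degree for a vertex. We write $M_i(f,e)$, $M_i(e)$ and so on when $\mathcal F$ is the set of all flags lying over the indicated simplices of $X$.

By \eqref{eq:parity}, the product of $t_{fev}$ with all the $\gamma_a$ over the same flag is even. It is therefore the endpoint of a path $z_{fev}$. After (M1), the relations \eqref{eq:t} become
\[
A_{fe}(2\pi)^{-1}\psi\approx\alpha_eM_0(f,e)\psi,\qquad B_{fv}(2\pi)\psi\approx\beta_vM_1(f,v)\psi .
\]
Since $M_0(f)=M_1(f)$ by \eqref{eq:sign}, we again have $\prod\alpha_e\approx\prod\beta_v$, and (M2) makes all the phases $\approx1$.

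We apply Lemma~\ref{lem:edges} to this $G'$-factorization. At $\theta=2\pi$ we have $E_e^{-1}\psi\approx M_0(e)\psi$ and $F_v\psi\approx M_1(v)\psi$. By \eqref{eq:rule}, we can normalize $u_{ev}$ so that $u_{ev}(2\pi)\psi\approx M_2(e,v)\psi$. This normalization is $G'$-invariant. Now \eqref{eq:u} and \eqref{eq:sign} give
\[
\lambda_e(2\pi)\approx(-1)^{b_e},\qquad\lambda_v(2\pi)\approx(-1)^{b_v}.
\]
Here $b_e$ is the number of edges of $\Sigma$ over $e$, and $b_v$ is the sum of $\deg y-1$ over the vertices $y$ of $\Sigma$ over $v$.

Thus $w(\lambda_e)-b_e/2$ and $w(\lambda_v)-b_v/2$ are close to integers which are constant on $G'$-orbits. Let $\Sigma$ have $n_0$ vertices, $n_1$ edges and $n_2$ triangles. Then \eqref{eq:winding} yields
\[
q\equiv\tfrac12n_1+\tfrac12(2n_1-n_0)\pmod D .
\]
The right side exceeds $\chi(\Sigma)/2=\frac12(n_0-n_1+n_2)$ by $2n_1-n_0-\frac12n_2$. Each $n_i$ is divisible by $D$, because $\Sigma$ maps equivariantly to $X$. So is $\frac12n_2=n_1-n_2$. Hence $q\equiv\chi(\Sigma)/2\pmod D$. \qed

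\subsection{The proof of Proposition \ref{prop:core}$(c)$}

It suffices to show that $\sigma=0$, since $\Sigma$ is then empty. In the real case the operator $K_{fe}$ is real. By \eqref{eq:A}, the unitary $a=A_{fe}(2\pi)=e^{-2\pi i(Q_f-K_{fe})}$ satisfies $\bar a=a^{-1}$.

Let $\n_v$ be the number of fermions in the half of a fixed neighbourhood of $\Gamma_{fe}$ that lies on the side of $v$. The terms generating $A_{fe}$ commute with $\n_v$, except for those near the midpoint of $\Gamma_{fe}$. By the Lieb--Robinson bound, $\Delta=a^{-1}\n_va-\n_v$ is $\approx$ an operator supported near this midpoint. Its complex conjugate is
\[
\bar\Delta=a\n_va^{-1}-\n_v=-a\Delta a^{-1}.
\]
By \eqref{eq:t}, the vector $a^{-1}\psi$ is obtained from $\psi$ by operators at the two ends of $\Gamma_{fe}$. It follows that
\[
k_{fev}\approx\langle\psi,\bar\Delta\psi\rangle=-\langle a^{-1}\psi,\Delta a^{-1}\psi\rangle\approx-\langle\psi,\Delta\psi\rangle .
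\]
On the other hand, $\psi$ is $\approx$ a real vector, so that $\langle\psi,\bar\Delta\psi\rangle\approx\langle\psi,\Delta\psi\rangle$. Hence $k_{fev}=0$. \qed

\subsection{The proof of Corollary \ref{cor:main}}

We have $I(S)=1$ if and only if every Sylow subgroup of $P$ lifts to $S$. This holds if and only if the extension class in $H^2_{\rm group}(P;\Pi)$ vanishes, which proves $(a)$.

The group \textsf{Ibca} is generated by $\Pi=\Z^3+\Z(\frac12,\frac12,\frac12)$ and the three glides which send $(x,y,z)$ to
\[
(x+\tfrac12,\ y,\ -z+\tfrac12),\qquad(x,\ -y+\tfrac12,\ z+\tfrac12),\qquad(-x+\tfrac12,\ y+\tfrac12,\ z).
\]
Its point group is $\Z_2^{3}$, and all its non-trivial stabilizers have order $2$. They belong to two orbits of inversion centres, and to the three orbits of the rotation axes $(x,0,\frac14)$, $(\frac14,y,0)$ and $(0,\frac14,z)$ \cite{IT}. Hence $I(S)=4$.

A torsion-free subgroup $S_1$ of finite index gives the bound $[S:S_1]\,\nu\in8\Z$. One glide generates with $\Pi$ such a subgroup of index $4$. In general the index is even, since a subgroup of order $2$ acts freely on $S/S_1$. Suppose that it is twice an odd number. The point group of $S_1$ cannot contain the inversion, so that it has order $4$, and $S_1\cap\Pi$ has odd index in $\Pi$. This point group contains a rotation. The rotation lifts to an involution in $S$, and hence also in $S_1$, because passing to a sublattice of odd index does not change $H^2_{\rm group}(\Z_2;\Pi)$. This is a contradiction. Thus these subgroups give exactly the bound $\nu\in2\Z$. For a torsion-free space group we have $\T(S_1)=\Z$, by the Baum--Connes isomorphism and \cite{A}. Therefore $J(S)$ is even.

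It remains to realize a filling congruent to $2$ modulo $4$. Take a generic smooth function $\varphi$ on $T^3$ with $\varphi(gx)=\det(g)\varphi(x)$. Its zero set $\Sigma$ is a smooth surface, and $P$ preserves the orientation of $\Sigma$ defined by $d\varphi$. The quotient $\Sigma/P$ is a closed oriented surface with some number $b$ of cone points of order $2$. Two of them come from the inversion centres. Each rotation axis is translated along itself by $\frac12$ under a glide, which changes the sign of $\varphi$. Hence each of the three orbits of axes gives an odd number of cone points, and $b$ is odd. It follows that
\[
\tfrac12\chi(\Sigma)=4\chi(\Sigma/P)-2b\equiv2\pmod4 .
\]
By the proof of Lemma~\ref{lem:index}, this is the rank of a class in $K_P^{\tau+0}(\hat\Pi)$. Adding a free module of rank divisible by $8$, we get a twisted bundle of rank congruent to $2$ modulo $4$. Its first Chern class lies in $H^2(\hat\Pi;\Z)^P=0$. By Remark~\ref{rem:band}, it gives a featureless fermionic insulator. Stacking it with product states realizes the rest of $2+4\Z$, and Theorems~\ref{thm:fermion} and~\ref{thm:boson} complete the proof. \qed

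\end{document}
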